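\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Conditions}{Conditions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\kb}{\overline{k}_{1}}

\title[A short proof of the expansions for resonating bubbles]{A short energy proof of the expansions of the acoustic fields generated by nearly resonating bubbles in a heterogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dabrowski, Ghandriche and Sini based an imaging method on two expansions of the field scattered by a small bubble in a heterogeneous medium, one near the Minnaert resonance and one near the body-wave resonances. We derive both from a single equation in the Dirichlet energy space of the reference bubble. The variable background is handled by one energy estimate. We use no boundary integral operator, no Dirichlet-to-Neumann map on the bubble, and no estimate of the singularity of the Green's function.

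The original statements need two corrections, and we prove that both are necessary.
\begin{enumerate}
\item The shape factor in the Minnaert frequency must be the ratio of capacitance to volume. The original factor agrees with it for balls, but not for all shapes.
\item For a density of class $C^1$, the original remainders hold at almost every location of the bubble, and they hold everywhere if the gradient is H\"older continuous. At exceptional points they must be multiplied by an explicit, at most logarithmic, factor.
\end{enumerate}
The proof also removes the two restrictions that were imposed on the density of the bubble.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A micro-bubble driven near one of its resonances scatters sound far more strongly than its size suggests, and for this reason bubbles serve as contrast agents in ultrasound imaging. Dabrowski, Ghandriche and Sini \cite{DGS} expanded the change that one injected bubble causes in the scattered field, and used the result to reconstruct the mass density and the bulk modulus of the surrounding medium. The purpose of this work is to give a short proof of their expansions. All our comparisons refer to the arXiv text of \cite{DGS}.

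\bigskip

The model is the following. The bubble is $D:=z+\eps B$, where $B\subset\R^3$ is a bounded connected Lipschitz domain containing the origin. The density $\rho_\eps$ and the bulk modulus $k_\eps$ are equal to positive constants $\rho_1,k_1$ in $D$, and to the background functions $\rho_0,k_0$ elsewhere. Outside a bounded domain $\Omega$ the latter take constant values $\bar\rho_0,\bar k_0$, and we put $\kappa:=\omega\sqrt{\bar\rho_0/\bar k_0}$. For an incident direction $\theta$, the total field $u\in H^1_{loc}(\R^3)$ is the weak solution of the well posed problem
\begin{equation}\label{model}
\nabla\cdot\Big(\frac1{\rho_\eps}\nabla u\Big)+\frac{\omega^2}{k_\eps}\,u=0\ \text{ in }\R^3,\qquad u=e^{i\kappa\theta\cdot x}+u^s,\qquad \frac{\partial u^s}{\partial|x|}-i\kappa u^s=o\Big(\frac1{|x|}\Big).
\end{equation}
The transmission conditions on $\partial D$ are contained in the weak formulation. The farfield is defined by $u^s=|x|^{-1}e^{i\kappa|x|}u^\infty(\hat x,\theta,\omega)+\OO(|x|^{-2})$, with $\hat x=x/|x|$. We write $v,v^s,v^\infty$ for the same fields without the bubble, and $G_\omega(x,y)$ for the radiating Green's function of
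\[
L:=-\nabla\cdot\rho_0^{-1}\nabla-\omega^2k_0^{-1}.
\]
As in \cite{DGS}, the bulk modulus $k_1$ is of order $\eps^2$, and the bubble is either light or of moderate density. Both regimes share the following hypotheses.

\begin{Conditions}
The functions $\rho_0,k_0\in C^1(\R^3)$ are positive, independent of $\eps$, and constant outside $\Omega$. The point $z\in\Omega$ is fixed, $\eps$ is small, and $k_1=\kb\eps^2$ with $\kb>0$ fixed. The frequency $\omega$ varies in a fixed compact band $J\subset(0,\infty)$.
\end{Conditions}

The remainders are expressed through
\begin{equation}\label{eta}
\eta:=\eps\,(1+|\sigma_\eps|),\qquad
\sigma_\eps=\sigma_\eps(z):=\frac1{16\pi^2}\int_{\eps<|y|<1}\frac{\rho_0(z+y)-\rho_0(z)}{|y|^4}\,dy .
\end{equation}
Since $\rho_0$ is Lipschitz, we always have $\eta=\OO(\eps|\log\eps|)$. By Proposition \ref{sharp} below, $\eta=\OO(\eps)$ for almost every $z$, and for every $z$ if $\nabla\rho_0$ is H\"older continuous. We set $\dot H^1:=\{w\in L^6(\R^3):\nabla w\in L^2(\R^3)\}$ and denote by
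\[
\Capa(B):=\min\Big\{\int_{\R^3}|\nabla w|^2:\ w\in\dot H^1,\ w=1\text{ on }B\Big\}
\]
the capacitance of $B$.

\begin{theorem}\label{thmM}
Assume the {\bf Conditions}, let $\rho_1=\overline\rho_1\eps^2$ with any fixed $\overline\rho_1>0$, and put
\begin{equation}\label{omegaM}
\omega_M^2:=\frac{\kb\,\Capa(B)}{\rho_0(z)\,|B|},\qquad
\Lambda_M:=-\frac{\omega^2\,\omega_M^2}{\kb\,(\omega^2-\omega_M^2)}\,|B| .
\end{equation}
If $\eta/|\omega^2-\omega_M^2|$ is small enough, the following expansions hold.
\begin{enumerate}
\item Uniformly in $\theta$, and for $x$ in a bounded set at a positive distance from $z$,
\[
u^s(x,\theta,\omega)=v^s(x,\theta,\omega)+\eps\,\Lambda_M\,G_\omega(x,z)\,v(z,\theta,\omega)+\OO\Big(\frac{\eps\,\eta}{(\omega^2-\omega_M^2)^2}\Big).
\]
\item Uniformly in $\theta$ and $\hat x$,
\[
u^\infty(\hat x,\theta,\omega)=v^\infty(\hat x,\theta,\omega)+\frac{\bar\rho_0}{4\pi}\,\eps\,\Lambda_M\,v(z,-\hat x,\omega)\,v(z,\theta,\omega)+\OO\Big(\frac{\eps\,\eta}{(\omega^2-\omega_M^2)^2}\Big).
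\]
\end{enumerate}
\end{theorem}

For a homogeneous background, the capacitance formula and the monopole approximation are due to Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite{AFGLZ}. They were refined in \cite{ACCS,MPS}, and by Li and Sini \cite{LS}, whose expansion remains valid at $\omega=\omega_M$. These works rely on layer potentials. So does \cite{DGS}, which treats a variable background through a coupled system of volume and surface equations and an analysis of the singularity of $G_\omega$. A variational approach, based on the exterior Dirichlet-to-Neumann map, was developed by Feppon and Ammari \cite{FA}. The work closest to ours in method is that of Diao, Li and Sini \cite{DLS}. They use this approach to locate the resonances of a $C^2$ bubble near an interface of a piecewise constant medium. This requires solving the Dirichlet problem outside the shrinking bubble uniformly in $\eps$, which they do by a compactness argument. We avoid that step, since we only invert the operator $L$, which does not depend on $\eps$.

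\bigskip

The second regime involves the Newtonian operator $N^0g(x):=\int_B\frac{g(y)}{4\pi|x-y|}\,dy$ on $L^2(B)$. Let $(e_n^B)$ be a real orthonormal basis of eigenfunctions of $N^0$, with eigenvalues $\lambda_n^B>0$.

\begin{theorem}\label{thmN}
Assume the {\bf Conditions}, let $\rho_1=\rho_0(z)+\OO(\eps^j)$ with $j>0$, and put
\begin{equation}\label{omegan}
\omega_n^2:=\frac{\kb}{\rho_0(z)\,\lambda_n^B},\qquad
\Lambda_{n_0}:=-\frac{\omega^2\,\omega_{n_0}^2}{\kb\,(\omega^2-\omega_{n_0}^2)}\sum_{\lambda_n^B=\lambda_{n_0}^B}\Big(\int_Be_n^B\Big)^2 .
\end{equation}
Suppose that $\omega_{n_0}$ is the only one of these resonances in $J$, and that $\eps^h/|\omega^2-\omega_{n_0}^2|=\OO(1)$ for some $h<\min(1,j)$. Then the following expansions hold, with the same uniformity as in Theorem \ref{thmM}.
\begin{enumerate}
\item For the scattered field,
\[
u^s(x,\theta,\omega)=v^s(x,\theta,\omega)+\eps\,\Lambda_{n_0}\,G_\omega(x,z)\,v(z,\theta,\omega)+\OO\Big(\eps+\frac{\eps\,(\eta+\eps^j)}{(\omega^2-\omega_{n_0}^2)^2}\Big).
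\]
\item For the farfield,
\[
u^\infty(\hat x,\theta,\omega)=v^\infty(\hat x,\theta,\omega)+\frac{\bar\rho_0}{4\pi}\,\eps\,\Lambda_{n_0}\,v(z,-\hat x,\omega)\,v(z,\theta,\omega)+\OO\Big(\eps+\frac{\eps\,(\eta+\eps^j)}{(\omega^2-\omega_{n_0}^2)^2}\Big).
\]
\end{enumerate}
The first term $\eps$ of both remainders can be dropped if $\Lambda_{n_0}$ is replaced by
\begin{equation}\label{LambdaW}
\Lambda_W:=\frac{\omega^2}{\kb}\int_BW,\qquad W:=\Big(I-\frac{\omega^2\rho_0(z)}{\kb}N^0\Big)^{-1}(1).
\end{equation}
\end{theorem}

Resonances of this type were found for dielectric particles in \cite{ADFMS,MMS}, and they are studied as poles of the acoustic resolvent in \cite{MP}. In \cite{DGS} the expansion is stated for a variable background, and its proof is written out for a constant one. One may use $\rho_1$ in place of $\rho_0(z)$ in \eqref{omegan}. This moves $\omega_{n_0}^2$ by $\OO(\eps^j)$, and the remainder absorbs the change.

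\bigskip

Some comments on these statements and on their proof are in order.

\begin{enumerate}
\item Theorems \ref{thmM} and \ref{thmN} are Theorems 1.1 and 1.2 of \cite{DGS} with two corrections. First, \cite{DGS} has $\eps$ in place of $\eta$. Second, it has $8\pi/\mu_{\partial B}$ in place of $\Capa(B)/|B|$ in $\omega_M^2$, where
\[
\mu_{\partial B}:=\frac1{|\partial B|}\int_{\partial B}\int_{\partial B}\frac{(x-y)\cdot\nu(x)}{|x-y|}\,ds(x)\,ds(y)
\]
and $\nu$ is the outer normal. The next proposition, proved in the appendix, shows that neither correction can be avoided.
\end{enumerate}

\begin{proposition}\label{sharp}
Assume the {\bf Conditions}.
\begin{enumerate}[(a)]
\item As $\eps\to0$, $\sigma_\eps(z)$ is bounded for almost every $z$, and for every $z$ near which $\nabla\rho_0$ is H\"older continuous. At these points our remainders and ranges of validity are those of \cite{DGS}.
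\item There are densities and points for which $\sigma_\eps(z)$ is unbounded. At every such point, replacing $\eta$ by $\eps$ makes Theorem \ref{thmM} false. It also makes Theorem \ref{thmN} false, for $j\ge1$ and the lowest resonance.
\item The numbers $8\pi/\mu_{\partial B}$ and $\Capa(B)/|B|$ agree for balls and differ for flat cylinders. Whenever they differ, Theorem \ref{thmM} is false with the former in place of the latter.
\end{enumerate}
\end{proposition}

\begin{enumerate}
\setcounter{enumi}{1}
\item The other differences are minor. We keep the constant $\bar\rho_0/4\pi$ that comes from the normalization of the farfield. We also keep a factor $\omega^2$ that is missing from the first farfield formula of \cite{DGS} but present in its proof. That $\omega$ stays in a band, and away from the other body-wave resonances, is implicit there.

\item The authors of \cite{DGS} expected that their assumptions $\max\rho_0<\overline\rho_1$ in the first regime and $\rho_1=\rho_0(z)+\OO(\eps^j)$ in the second could be removed. The first is absent from Theorem \ref{thmM}, and the second is removed in Remark \ref{anydensity}.

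\item The idea of the proof is that, in the energy space of $B$, the rescaled inverse of $L$ equals $\rho_0(z)$ times the identity up to $\OO(\eta)$ (Lemma \ref{key}). Both regimes then obey the same equation \eqref{main}. Several ingredients are borrowed. The energy space and the operator $P$ below come from Poincar\'e's variational problem, see \cite{KPS,BDT}. The splitting of the field into its mean and a remainder is used in \cite{FA,DLS}, and the final eigenfunction expansion is that of \cite{DGS}. The identity \eqref{kohn}, whose error is quadratic in the residuals, is the classical device behind Kohn's variational principle \cite{Kohn}.
\end{enumerate}

\section{Consequence for the acoustic imaging using resonating bubbles}

By Theorem \ref{thmM}, the leading term of the backscattered contrast $(u^\infty-v^\infty)(-\theta,\theta,\omega)$ is
\[
-\frac{\bar\rho_0}{4\pi}\,\frac{\omega^2\,\omega_M^2}{\kb\,(\omega^2-\omega_M^2)}\,|B|\,\eps\,[v(z,\theta,\omega)]^2 .
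\]
The procedure of \cite[Section 2]{DGS} reads $\omega_M$ from the pole of this expression and $v(z,\theta,\omega)^2$ from its numerator. It then obtains $\rho_0(z)$ from $\omega_M$, and $k_0$ from the equation $Lv=0$. The corrections affect only the calibration of this procedure. In particular, the density is given by
\[
\rho_0(z)=\frac{\kb\,\Capa(B)}{|B|\,\omega_M^2}.
\]

\section{Proof of Theorem \ref{thmM}}

The first three subsections hold for every $\rho_1>0$ and serve for both theorems. We abbreviate $\rho:=\rho_0(z)$ and $v(z):=v(z,\theta,\omega)$. The constants, written $C$ or implied by $\OO$, do not depend on $\eps$, $\omega\in J$, $\theta$, $\hat x$, or the point $x$ of the observation set. The duality bracket $\langle\cdot,\cdot\rangle$ is bilinear.

\subsection{The background and the energy space}
We use two classical facts about the medium without the bubble.
\begin{enumerate}
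\item[(F1)] Let $K$ be a ball. For $f\in H^{-1}(\R^3)$ supported in $K$, the equation $Lw=f$ has a unique radiating solution $w=Rf\in H^1_{loc}(\R^3)$. It depends continuously on $\omega$, and $\|Rf\|_{H^1(K)}\le C_K\|f\|_{H^{-1}}$ for $\omega\in J$. This is the Fredholm alternative combined with Rellich's lemma and unique continuation, see \cite[Chapter 1]{CCH}.
\item[(F2)] If $Lw=0$ in a ball, the $C^1$ norm of $w$ on a smaller concentric ball is at most a constant times its $H^1$ norm on the larger one, see \cite[Sections 8.9 and 8.11]{GT}.
\end{enumerate}
For $f$ supported near $z$ and $x$ away from $z$, we have the usual representations
\begin{equation}\label{rep}
(Rf)(x)=\langle f,G_\omega(x,\cdot)\rangle,\qquad (Rf)^\infty(\hat x)=\frac{\bar\rho_0}{4\pi}\,\langle f,v(\cdot,-\hat x,\omega)\rangle .
\end{equation}
The first defines $G_\omega$. The second is the mixed reciprocity relation, that is, Green's formula for $Rf$ and $v(\cdot,-\hat x,\omega)$ on a large ball. By (F1) and (F2), both left-hand sides are $\OO(\|f\|_{H^{-1}})$. By duality, $G_\omega(x,\cdot)$ and $v$ are uniformly bounded in $H^1$ on a fixed ball around $z$. They solve $Lw=0$ there, so by (F2) they are uniformly bounded in $C^1$ near $z$.

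On $\dot H^1$ we use the bilinear form and the Hilbert norm
\[
(\Psi,\Phi):=\int_{\R^3}\nabla\Psi\cdot\nabla\Phi,\qquad\|\Psi\|^2:=(\Psi,\overline\Psi).
\]
Let $\HH$ be the orthogonal complement of the functions that vanish on $B$. Its elements are harmonic outside $\overline B$. By the Sobolev inequality and the extension theorem, restriction to $B$ is an isomorphism from $\HH$ onto $H^1(B)$. For $\varphi\in H^1(D)$, let $[\varphi]$ be the element of $\HH$ that equals $\varphi(z+\eps\,\cdot)$ on $B$. Then $E:=[1]$ satisfies $(E,E)=\Capa(B)$, and the $C^1$ bounds above give
\begin{equation}\label{taylor}
[\varphi]=\varphi(z)E+\OO(\eps)\ \text{ in }\HH,\qquad\text{for }\varphi=v\text{ and }\varphi=G_\omega(x,\cdot).
\end{equation}
For $\Psi\in\HH$, put $\psi(x):=\Psi((x-z)/\eps)$ and $f_\Psi:=-\Delta\psi\in H^{-1}(\R^3)$. This source is supported in $\overline D$. By a change of variables and the definition of $\HH$,
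\begin{equation}\label{pair}
\langle f_\Psi,\varphi\rangle=\eps\,(\Psi,[\varphi])\qquad\text{for all $\varphi$ of class $H^1$ near $\overline D$.}
\end{equation}
Finally, we define two bounded selfadjoint operators on $\HH$ by
\[
(PU,\Phi):=\int_B\nabla U\cdot\nabla\Phi,\qquad (NU,\Phi):=\int_BU\,\Phi .
\]
We have $0\le P\le I$ and $PE=0$. The Newtonian potential of $U|_B$ lies in $\HH$ and satisfies the identity that defines $NU$. Hence $NU=N^0U$ on $B$, and $N$ is compact with eigenvalues $\lambda_n^B$.

\subsection{Variable coefficients}
The next lemma describes the background at the scale of the bubble.

\begin{lemma}\label{key}
For all $\Psi\in\HH$,
\[
[Rf_\Psi]=\rho\,\Psi+\eps\sigma_\eps\,(\Psi,E)\,E+\OO(\eps\|\Psi\|)\quad\text{in }\HH .
\]
\end{lemma}

\begin{proof}
Take $z=0$. Let $\Psi,\Phi\in\HH$ have norm one, and let $\psi,\phi$ be their rescalings. Fix $\ell\geq1$ with $\overline B\subset\{|y|<\ell/2\}$. For $|x|>\ell\eps$, we expand the kernel in $\psi(x)=\langle f_\Psi,(4\pi|x-\cdot|)^{-1}\rangle$ and use \eqref{pair} to get
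\begin{equation}\label{decay}
\psi(x)=\OO\Big(\frac{\eps}{|x|}\Big),\qquad\nabla\psi(x)=-\eps\,(\Psi,E)\,\frac{x}{4\pi|x|^3}+\OO\Big(\frac{\eps^2}{|x|^3}\Big).
\end{equation}
On $\{|x|<\ell\eps\}$, the $L^2$ norms of $\psi$ and $\nabla\psi$ are $\OO(\eps^{3/2})$ and $\OO(\eps^{1/2})$, by scaling. Therefore
\begin{equation}\label{small}
\|\psi\|_{L^2(|x|<2)}+\big\|\,|x|\nabla\psi\,\big\|_{L^2(|x|<2)}=\OO(\eps).
\end{equation}
The same estimates hold for $\phi$.

Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ on $\{|x|\le1\}$, and put $b:=\rho/\rho_0-1=\OO(|x|)$. We approximate $Rf_\Psi$ by $\rho\chi\psi$. The residual is
\[
r_\Psi:=f_\Psi-L(\rho\chi\psi)=\nabla\cdot\big(b\,\nabla(\chi\psi)\big)+g,\qquad
g:=2\nabla\chi\cdot\nabla\psi+\Big(\Delta\chi+\frac{\omega^2\rho}{k_0}\chi\Big)\psi .
\]
By \eqref{small}, both $\|g\|_{L^2}$ and $\|r_\Psi\|_{H^{-1}}$ are $\OO(\eps)$. We have $Rf_\Psi=\rho\chi\psi+Rr_\Psi$ and $f_\Phi=L(\rho\chi\phi)+r_\Phi$. Since $L$ is symmetric and $\chi\phi$ has compact support, \eqref{pair} gives
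\begin{equation}\label{kohn}
\eps\,([Rf_\Psi],\Phi)=\langle f_\Phi,Rf_\Psi\rangle=\eps\rho\,(\Psi,\Phi)+\rho\,\langle r_\Psi,\chi\phi\rangle+\langle r_\Phi,Rr_\Psi\rangle .
\end{equation}
The last term is $\OO(\eps^2)$ by (F1). By \eqref{small}, the middle term equals
\[
-\int_{|x|<1}\rho\,b\;\nabla\psi\cdot\nabla\phi+\OO(\eps^2).
\]
The ball $\{|x|<\ell\eps\}$ contributes $\OO(\eps^2)$ to this integral, because $b=\OO(\eps)$ there. Outside that ball, \eqref{decay} and $-\rho b=\rho_0-\rho+\OO(|x|^2)$ give
\[
-\rho\,b\;\nabla\psi\cdot\nabla\phi=\eps^2\,(\Psi,E)(\Phi,E)\,\frac{\rho_0(x)-\rho}{16\pi^2|x|^4}+\OO\Big(\frac{\eps^2}{|x|^2}+\frac{\eps^3}{|x|^4}\Big).
\]
We integrate over $\{\ell\eps<|x|<1\}$ and note that $\sigma_{\ell\eps}=\sigma_\eps+\OO(1)$. The middle term of \eqref{kohn} is thus $\eps^2\sigma_\eps(\Psi,E)(\Phi,E)+\OO(\eps^2)$. Dividing \eqref{kohn} by $\eps$ proves the lemma.
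\end{proof}

\subsection{One equation for both regimes}
Let $u$ solve \eqref{model}, and set
\[
U:=[u],\qquad m:=1+\|U\|,\qquad t:=\frac{\rho}{\rho_1}-1,\qquad\tau:=\frac{\omega^2\rho}{\kb}.
\]
We also introduce the strength $Q$ of the bubble as a point source, and the amplitude $a$ that excites it:
\begin{equation}\label{Qa}
Q:=\frac{\omega^2}{\kb}\int_BU,\qquad a:=v(z)+\eps\sigma_\eps Q=v(z)+\OO(\eta m).
\end{equation}

\begin{proposition}\label{reduction}
With constants independent of $\rho_1$, we have
\begin{align}
(I+tP-\tau N)\,U&=aE+\OO(\eps m)\quad\text{in }\HH,\label{main}\\
(u^s-v^s)(x)&=\eps\,Q\,G_\omega(x,z)+\OO(\eps^2m),\label{near}\\
(u^\infty-v^\infty)(\hat x)&=\frac{\bar\rho_0}{4\pi}\,\eps\,Q\,v(z,-\hat x,\omega)+\OO(\eps^2m).\label{far}
\end{align}
\end{proposition}

\begin{proof}
The weak form of \eqref{model} says that, for every test function $\varphi$,
\[
\langle Lu,\varphi\rangle=\int_D\Big(\frac1{\rho_0}-\frac1{\rho_1}\Big)\nabla u\cdot\nabla\varphi+\omega^2\int_D\Big(\frac1{k_1}-\frac1{k_0}\Big)u\,\varphi .
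\]
The right-hand side is a bounded functional of $[\varphi]$, so it equals $\eps(\Psi,[\varphi])$ for some $\Psi\in\HH$. We change variables in the two integrals and use $k_1=\kb\eps^2$ and $\rho/\rho_0=1+\OO(\eps)$ on $D$. This yields
\begin{equation}\label{inside}
\rho\,\Psi=(\tau N-tP)\,U+\OO(\eps m),\qquad\text{and hence}\qquad(\Psi,E)=Q+\OO(\eps m).
\end{equation}
By \eqref{pair}, $L(u-v)=f_\Psi$. As $u-v$ is radiating, $u-v=Rf_\Psi$. Lemma \ref{key} and \eqref{taylor} now give
\begin{equation}\label{outside}
U=v(z)E+\rho\,\Psi+\eps\sigma_\eps(\Psi,E)E+\OO(\eps+\eps\|\Psi\|).
\end{equation}
Since $\eps\sigma_\eps\to0$, it follows that $\|\Psi\|\le Cm$. Inserting \eqref{inside} in \eqref{outside} proves \eqref{main}. By \eqref{rep}, \eqref{pair} and \eqref{taylor},
\[
(u^s-v^s)(x)=\eps\,(\Psi,[G_\omega(x,\cdot)])=\eps\,(\Psi,E)\,G_\omega(x,z)+\OO(\eps^2m),
\]
which gives \eqref{near}. The second formula of \eqref{rep} gives \eqref{far} in the same way.
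\end{proof}

\subsection{Estimation of the scattered field}
Now let $\rho_1=\overline\rho_1\eps^2$, and put $\delta:=|\omega^2-\omega_M^2|$, which is bounded above on $J$. Since $1/t=\OO(\eps^2)$, equation \eqref{main} gives $\|PU\|\le C\eps^2m$. Let $U_B$ be the mean of $U$ over $B$, and let $U':=U-U_BE$. By the Poincar\'e inequality,
\[
\|U'\|^2\le C\int_B|\nabla U|^2=C\,(PU,\overline{U'})\le C\eps^2m\,\|U'\| ,
\]
so $U=U_BE+\OO(\eps^2m)$. We pair \eqref{main} with $E$, which removes the large term $tPU$, and divide by $\Capa(B)$. As $\tau|B|/\Capa(B)=\omega^2/\omega_M^2$, we obtain
\begin{equation}\label{scalar}
\Big(1-\frac{\omega^2}{\omega_M^2}\Big)U_B=a+\OO(\eps m).
\end{equation}
With \eqref{Qa}, this gives $m\le C(1+|U_B|)\le C(1+\eta m)/\delta$. Hence $m\le C/\delta$ when $\eta/\delta$ is small enough. Since $Q=\omega^2|B|\,U_B/\kb$ and $\Lambda_M=\OO(1/\delta)$, we conclude from \eqref{scalar} and \eqref{Qa} that
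\begin{equation}\label{QM}
Q=\Lambda_M\,a+\OO(\eps/\delta^2)=\Lambda_M\,v(z)+\OO(\eta/\delta^2).
\end{equation}
Substituting in \eqref{near} and \eqref{far} proves Theorem \ref{thmM}.\qed

\section{Proof of Theorem \ref{thmN}}

\subsection{A priori estimation}
Put $\delta:=|\omega^2-\omega_{n_0}^2|$. In this regime $t=\OO(\eps^j)$, so \eqref{main} becomes
\begin{equation}\label{mainN}
(I-\tau N)\,U=aE+\OO\big((\eps+\eps^j)\,m\big).
\end{equation}
The spectrum of the selfadjoint operator $I-\tau N$ consists of the numbers $1-\omega^2/\omega_n^2$ and their limit $1$. Those with $\omega_n\neq\omega_{n_0}$ are bounded away from zero for $\omega\in J$, so $\|(I-\tau N)^{-1}\|\le C/\delta$. With \eqref{Qa}, this gives
\[
m\le\frac C\delta\,\big(1+(\eta+\eps^j)\,m\big).
\]
We have $(\eta+\eps^j)/\delta\to0$, because $\eta=\OO(\eps|\log\eps|)$ and $h<\min(1,j)$. Hence $m\le C/\delta$.

\subsection{Estimation of the scattered field}
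On $B$, the function $(I-\tau N)^{-1}E$ is the function $W$ of \eqref{LambdaW}. Solving \eqref{mainN} and integrating over $B$, we find
\begin{equation}\label{QN}
Q=\Lambda_W\,a+\OO\big((\eps+\eps^j)/\delta^2\big)=\Lambda_W\,v(z)+\OO\big((\eta+\eps^j)/\delta^2\big).
\end{equation}
With \eqref{near} and \eqref{far}, this proves the last assertion of the theorem. The other two follow from
\[
\Lambda_W=\frac{\omega^2}{\kb}\sum_n\frac{\big(\int_Be_n^B\big)^2}{1-\omega^2/\omega_n^2}=\Lambda_{n_0}+\OO(1),
\]
where we used $\sum_n(\int_Be_n^B)^2=|B|$.\qed

\begin{remark}\label{anydensity}
Let $\rho_1=\rho_*+\OO(\eps^j)$ with any fixed $\rho_*>0$. Put $t_*:=\rho/\rho_*-1>-1$ and $A:=I+t_*P$. Then $A$ is positive and invertible, and $AE=E$. Applying $A^{-1}$ to \eqref{main} gives \eqref{mainN} with $A^{-1}N$ in place of $N$. This operator is compact, and selfadjoint for the equivalent scalar product $(A\Psi,\overline\Phi)$. Theorem \ref{thmN} and its proof therefore hold with $N^0$ replaced by the positive compact selfadjoint operator $g\mapsto w|_B$ on $L^2(B)$, where $w\in\dot H^1$ solves $-\nabla\cdot\big((1+t_*\mathbf 1_B)\nabla w\big)=g\mathbf 1_B$.
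\end{remark}

\section{Appendix}

We prove Proposition \ref{sharp} here. It is not used in the proofs of the two theorems.

We first observe that for each $\omega$ there are $x\ne z$ and $\theta$ with
\begin{equation}\label{nonzero}
G_\omega(x,z)\,v(z,\theta,\omega)\neq0 .
\end{equation}
Indeed, by unique continuation $G_\omega(\cdot,z)$ does not vanish identically outside any ball. By Rellich's lemma, its farfield $\frac{\bar\rho_0}{4\pi}v(z,-\hat x,\omega)$ is then not identically zero.

\medskip
\noindent\emph{Proof of (a).}
The linear part of $\rho_0(z+y)-\rho_0(z)$ is odd in $y$ and contributes nothing to \eqref{eta}. If $\nabla\rho_0$ is H\"older continuous with exponent $\alpha$, the rest of the integrand is $\OO(|y|^{\alpha-3})$, which is integrable. In general, we use $|y|^{-4}=-\nabla\cdot(y|y|^{-4})$ and integrate by parts:
\[
16\pi^2\sigma_\eps(z)=\int_{|y|>\eps}\frac{y}{|y|^4}\cdot\nabla\rho_0(z+y)\,dy+\OO(1).
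\]
Up to a constant factor, this integral is a sum of truncated Riesz transforms of the functions $\partial_i\rho_0\in L^2(\R^3)$. The truncated Riesz transforms of an $L^2$ function converge almost everywhere as $\eps\to0$, see \cite[Chapter II, Theorem 4]{Stein}.

\medskip
\noindent\emph{Proof of (b).}
A density equal to $1+|x-z|/\log(1/|x-z|)$ near $z$ is of class $C^1$ there, and it has
\[
\sigma_\eps(z)=\frac1{4\pi}\log\log\frac1\eps+\OO(1).
\]
Now consider any case in which $\sigma_\eps(z)$ is unbounded. Let $(\omega_*,\Lambda)$ stand for $(\omega_M,\Lambda_M)$ or for $(\omega_{n_0},\Lambda_{n_0})$, and choose $\omega^2=\omega_*^2+\eps^{1/2}$. This choice is admissible in both theorems, and with $\eps$ in place of $\eta$ both remainders would be $\OO(\eps)$. Moreover, $\eps\Lambda^2$ has a positive limit. In the second regime this holds because the kernel of $N^0$ is positive, so that its largest eigenvalue has a positive eigenfunction.

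The first equality of \eqref{QM} or \eqref{QN} gives $(1-\eps\sigma_\eps\Lambda)\,Q=\Lambda v(z)+\OO(1)$. Since $\eps\sigma_\eps\Lambda=\OO(\eps^{1/2}|\log\eps|)$, we get $Q=\Lambda v(z)+\eps\sigma_\eps\Lambda^2v(z)+\OO(1)$. Then \eqref{near} yields
\[
(u^s-v^s)(x)-\eps\,\Lambda\,G_\omega(x,z)\,v(z)=\eps\,\sigma_\eps\,(\eps\Lambda^2)\,G_\omega(x,z)\,v(z)+\OO(\eps).
\]
Choose $x$ and $\theta$ so that \eqref{nonzero} holds at $\omega_*$. By continuity in $\omega$, the right-hand side is not $\OO(\eps)$.

\medskip
\noindent\emph{Proof of (c).}
Since $\nabla_x\cdot\frac{x-y}{|x-y|}=\frac2{|x-y|}$, the divergence theorem gives
\[
\frac{\mu_{\partial B}}{8\pi}=\frac1{|\partial B|}\int_{\partial B}N^0(1)\,ds .
\]
For the unit ball this equals $1/3$, and so does $|B|/\Capa(B)$. Both quantities scale with the square of the radius.

Next let $B=\mathbb D\times(-d,d)$, where $\mathbb D$ is the unit disc. We use the classical values $\int_{\mathbb D}\int_{\mathbb D}|x'-y'|^{-1}dx'dy'=16\pi/3$ and $\Capa(\mathbb D\times\{0\})=8$. As $d\to0$, the function $N^0(1)/2d$ is uniformly bounded, and on the two faces it tends to $\int_{\mathbb D}(4\pi|x'-y'|)^{-1}dy'$. The lateral area tends to zero. Using also the monotonicity of the capacitance, we obtain
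\[
\frac{\mu_{\partial B}}{8\pi}=\frac{8d}{3\pi}+o(d),\qquad\frac{|B|}{\Capa(B)}\le\frac{2\pi d}{8}=\frac{\pi d}4 .
\]
As $32>3\pi^2$, the two numbers differ for small $d$.

Finally, suppose that they differ, and fix a frequency $\omega$ distinct from both candidates for $\omega_M$. Because $1/\Lambda_M=\kb(\omega^{-2}-\omega_M^{-2})/|B|$, the two candidates give different values of $\Lambda_M$. By \eqref{nonzero}, the two leading terms then differ by a nonzero multiple of $\eps$, while both remainders are $o(\eps)$. So only the expansion proved above can hold.\qed

\end{document}
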